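\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{\textbf{\textsc{Primitive elements of free nilpotent groups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a negative answer, in every rank $n\geq3$, to the question of whether each primitive element of a free nilpotent group comes from a primitive element of the free group. Namely, we integrate word maps over the Frobenius kernels of $SL_{2}$. This produces invariants of automorphic orbits which can be read in a nilpotent quotient. They show that $x_{1}^{5}x_{2}^{2}\cdots x_{n}^{2}$ does not lift in class $6n$, whereas we prove that all primitive elements lift up to class $2n-2$. We also deduce that, for each odd prime $p$, the closure of the set of primitive elements of the free group has measure zero in the pro-$p$ completion.
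\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{Mathematics Subject Classification}: 20E05, 20F18, 20F28, 14L15.\\
Keywords: Primitive elements, Free nilpotent groups, Word maps, Frobenius kernels.}}

\section*{Introduction}

In the 1960s, Andreadakis \cite{And} and Bachmuth \cite{Bac} discovered that the free nilpotent group $N_{n,c}$ of rank $n\geq2$ and class $c\geq3$ has automorphisms which are not induced by automorphisms of the free group $F_{n}$. In other words, a basis of $N_{n,c}$ need not be the image of a basis of $F_{n}$. This paper deals with the corresponding problem for one element of a basis.

An element of $F_{n}$ or of $N_{n,c}$ is \textit{primitive} if it belongs to a basis. We say that an element of $N_{n,c}$ \textit{lifts} if it is the image of a primitive element of $F_{n}$. The \textit{primitivity lifting problem} asks whether all primitive elements of $N_{n,c}$ lift; we refer to the survey of Gupta and Shpilrain \cite{GS} for this circle of questions. The rank $2$ is exceptional: two primitive elements of $F_{2}$ with the same abelianization are conjugate by a theorem of Nielsen, and so the answer is negative in class $3$.

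For $n\geq3$, the earlier results on nilpotent groups are positive. C.~K.~Gupta and N.~Gupta \cite{GG} prove in 1992 that any $m$ elements of a basis of $N_{n,c}$ lift to elements of a basis of $F_{n}$ when $m\leq n+1-c$. For a single element, this covers the range $c\leq n$ and leaves the larger classes open. With Roman'kov \cite{GGR}, they obtain a positive answer in all classes for the free \textit{metabelian} nilpotent groups.

There are two reasons why an obstruction is hard to find. First, the classical tests for automorphisms, such as that of Bryant, Gupta, Levin and Mochizuki \cite{BGLM}, involve the images of all the generators. If only one image is prescribed, then the others may be adjusted. Second, there is a powerful test for a single word $w$: by Puder and Parzanchevski \cite{PP}, it is primitive if and only if the word map $H^{n}\to H$ preserves the uniform measure for all finite groups $H$. However, a word which is primitive in $N_{n,c}$ passes this test for all finite groups $H$ of class at most $c$.

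We get around the second difficulty by replacing finite nilpotent groups with \textit{infinitesimal group schemes}. For $q$ a power of an odd prime $p$, let $G_{q}$ be the kernel of the endomorphism of $SL_{2}$ which raises the entries to the power $q$. We use three of its features:
\begin{itemize}
\item It carries a Haar integral with values in $\Fp$. Hence the integral of a function along a word map is constant on the $\Aut(F_{n})$-orbit of the word.
\item Its total mass is \textit{zero}. Hence such an integral vanishes when the word lies in a proper free factor.
\item Its coordinate ring is local. Hence the word map only depends on the image of the word in a finite $p$-group.
\end{itemize}
It remains to exhibit non-zero integrals, which is a computation with Chebyshev polynomials. We obtain:

\begin{thmA}[Theorem \ref{thm:main}]
Let $n\geq2$ and $c\geq6n$. The element $x_{1}^{5}x_{2}^{2}\cdots x_{n}^{2}$ is primitive in $N_{n,c}$ and does not lift. Moreover, it is not the image of any element of a proper free factor of $F_{n}$.
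\end{thmA}

To our knowledge, no primitive element which does not lift was known in any $N_{n,c}$ with $n\geq3$. The class in Theorem A has the right order of magnitude. Indeed, we also extend the range $c\leq n$ of \cite{GG}:

\begin{thmB}[Theorem \ref{thm:small}]
Let $n\geq2$ and $c\leq2n-2$. Then all primitive elements of $N_{n,c}$ lift.
\end{thmB}

In particular, the answer is positive for $(n,c)=(3,4)$, the smallest case with $n\geq3$ and $c>n$. The least class in which the lifting fails thus lies between $2n-1$ and $6n$.

Finally, we let the class grow. For the quotients of $F_{n}$ by its lower $p$-central series, the proportion of elements which belong to a generating $n$-tuple is always $1-p^{-n}$. In contrast, we prove:

\begin{thmC}[Theorem \ref{thm:density}]
Let $n\geq2$ and let $p$ be an odd prime. In the quotient of $F_{n}$ by the $k$-th term of its lower $p$-central series, the proportion of images of primitive elements of $F_{n}$ tends to $0$ as $k$ tends to infinity.
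\end{thmC}

Our invariant has several relatives in the literature. Its value on a power of a generator is an analogue of a higher Frobenius--Schur indicator; see Linchenko and Montgomery \cite{LM} for semisimple Hopf algebras. Integrals along word maps on compact groups are used by Magee and Puder \cite{MaP} to characterize the orbits of surface words. The invariance of Hopf algebra integrals under handle slides underlies Kuperberg's invariants of $3$-manifolds \cite{Kup}. Also, the images of primitive elements in finite $p$-groups are studied by Farb and Hensel \cite{FH} and by Malestein and Putman \cite{MP}. The obstruction of \cite{MP} applies to all the elements which are non-zero in $H_{1}(F_{n};\Fp)$, whereas ours separates some of these elements from the primitive ones.

\paragraph{Outline.}
Section \ref{sec:prelim} gathers the background on free nilpotent groups and on Haar integrals. The invariants are constructed in Section \ref{sec:inv} and computed on products of powers in Section \ref{sec:ex}. Theorems A and B are proved in Section \ref{sec:lift}. Section \ref{sec:app} contains Theorem C and an application to Nielsen equivalence.

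\paragraph{General notation.}
The free group $F_{n}$ has basis $x_{1},\ldots,x_{n}$, and $[u,v]=u^{-1}v^{-1}uv$. Its lower central series is $\gamma_{1}=F_{n}$, $\gamma_{k+1}=[\gamma_{k},F_{n}]$, so that $N_{n,c}=F_{n}/\gamma_{c+1}$. The letter $p$ stands for an odd prime and $q>1$ for a power of $p$. An \textit{algebra} is a commutative unital $\Fp$-algebra, and tensor products are over $\Fp$. The entries of a matrix $h$ are denoted by $h_{ij}$.

\section{Preliminaries on nilpotent groups and integrals}\label{sec:prelim}

This section collects the classical facts used in the proofs, and makes explicit the Haar integral of the Frobenius kernels of $SL_{2}$.

\paragraph{Free nilpotent groups.}
We refer to \cite[Chapters 3 and 5]{MKS} for the following facts. The group $\Aut(F_{n})$ is generated by the permutations of the basis, by $x_{1}\mapsto x_{1}^{-1}$ and, for $n\geq2$, by $x_{1}\mapsto x_{1}x_{2}$. Here and below, the generators which are not mentioned are fixed. The natural map $\Aut(F_{n})\to GL_{n}(\mathbb{Z})$ is surjective. An $n$-tuple of $N_{n,c}$ is a basis if and only if its image in $\mathbb{Z}^{n}$ is a basis. Therefore \textit{a word is primitive in $N_{n,c}$ if and only if its $n$ exponent sums have greatest common divisor $1$}.

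The graded Lie ring $L=\bigoplus_{k\geq1}L_{k}$, where $L_{k}=\gamma_{k}/\gamma_{k+1}$, is free on the classes $X_{i}$ of the $x_{i}$. For $k\geq1$, let $\mathcal{A}_{k}$ be the kernel of $\Aut(F_{n})\to\Aut(N_{n,k})$. An element $\alpha\in\mathcal{A}_{k}$ acts trivially on $L$ and defines a derivation $\tau_{k}(\alpha)$ of $L$, which sends $X_{i}$ to the class of $x_{i}^{-1}\alpha(x_{i})$ in $L_{k+1}$. The map $\tau_{k}$ is a group morphism. Moreover, for $\alpha\in\mathcal{A}_{k}$ and $\beta\in\mathcal{A}_{l}$, we have $[\alpha,\beta]\in\mathcal{A}_{k+l}$ and
\begin{equation}
\tau_{k+l}([\alpha,\beta])=\tau_{k}(\alpha)\circ\tau_{l}(\beta)-\tau_{l}(\beta)\circ\tau_{k}(\alpha);\label{eq:johnson}
\end{equation}
see \cite{And,Dar}.

\paragraph{Integrals on finite group schemes.}
Let $\OO$ be a finite-dimensional commutative Hopf algebra over $\Fp$. The associated group scheme $G$ sends an algebra $A$ to the group $G(A)$ of algebra morphisms $\OO\to A$. The identity of $\OO$ is the \textit{generic point} $g\in G(\OO)$. We regard the elements of $A\otimes\OO$ as functions of $g$ with parameters in $A$. A linear form $\lambda:\OO\to\Fp$ extends to an $A$-linear map $A\otimes\OO\to A$, which we write $f\mapsto\int f(g)\,dg$. It is \textit{left-invariant} if
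\[
\int f(hg)\,dg=\int f(g)\,dg
\]
for all algebras $A$, all $h\in G(A)$ and all $f\in A\otimes\OO$. Denoting by $\Delta$ the coproduct, this amounts to the linear condition $(id\otimes\lambda)\Delta(f)=\lambda(f)1$ for all $f\in\OO$. Right-invariance is defined symmetrically.

\begin{thm}[Larson and Sweedler \cite{LS}]\label{thm:LS}
The left-invariant linear forms on $\OO$ form a vector space of dimension one.
\end{thm}

Let $\lambda\neq0$ be left-invariant. Since extending the scalars is exact, the left-invariant $A$-linear forms on $A\otimes\OO$ are the multiples of $\lambda$. For $h\in G(A)$, the form $f\mapsto\int f(gh)\,dg$ is left-invariant. Hence there is a unique $\chi(h)\in A$ such that
\begin{equation}
\int f(gh)\,dg=\chi(h)\int f(g)\,dg\label{eq:modular}
\end{equation}
for all $f$. By uniqueness, $\chi:G(A)\to A^{\times}$ is a group morphism, natural in $A$.

\paragraph{The Frobenius kernels of $SL_{2}$.}
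For an algebra $A$, we consider the group
\[
G_{q}(A)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_{2}(A)\;\middle|\;a^{q}=d^{q}=1,\ b^{q}=c^{q}=0\right\}.
\]
The entry $a$ is invertible and $d=a^{-1}(1+bc)$, so that the relation $d^{q}=1$ follows from the other ones. Thus $G_{q}$ is the group scheme associated with
\[
\OO_{q}=\Fp[a,b,c]/(a^{q}-1,\,b^{q},\,c^{q}).
\]
The monomials $a^{i}b^{j}c^{k}$ with $0\leq i,j,k<q$ form a basis of $\OO_{q}$. For $s^{q}=0$ and $t^{q}=1$, we have the following points of $G_{q}$:
\[
u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
v(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
e(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
The generic point is $v(c/a)e(a)u(b/a)$. The unimodularity of $G_{q}$ is well known (see \cite{Jan}); we include a proof together with the formula that we need.

\begin{prop}\label{prop:haar}
For $f\in\OO_{q}$, let $\int f(g)\,dg$ be the coefficient of $a^{0}b^{q-1}c^{q-1}$ in $f$. This linear form is left-invariant and right-invariant. It satisfies $\int f(g^{-1})\,dg=\int f(g)\,dg$ and $\int1\,dg=0$.
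\end{prop}

\begin{proof}
Let $\lambda\neq0$ be a left-invariant form and $\chi$ be given by (\ref{eq:modular}). First, we prove that $\chi$ is trivial. We work in the algebra $\Fp[s,s',t]/(s^{q},s'^{q},t^{q}-1)$. By naturality, we may write $\chi(u(s))=\sum_{j<q}\chi_{j}s^{j}$ with $\chi_{j}\in\Fp$ and $\chi_{0}=1$. The relation $e(t)u(s)e(t)^{-1}=u(t^{2}s)$ gives $\chi_{j}(t^{2j}-1)=0$. As $q$ is odd, we deduce that $\chi_{j}=0$ for $0<j<q$. Hence $\chi(u(s))=1$, and in the same way $\chi(v(s))=1$.

The characters of the group scheme of $q$-th roots of unity are the powers, so $\chi(e(t))=t^{m}$ for some $0\leq m<q$. For $r=1+ss'$, we have
\[
u(s)v(s')=v(s'/r)\,e(r)\,u(s/r).
\]
Therefore $(1+ss')^{m}=1$. The coefficient of $(ss')^{m}$ on the left-hand side is $1$, whence $m=0$. Thus $\chi$ is trivial on the generic point, and $\lambda$ is right-invariant.

Now we identify $\lambda$. The right multiplication by $u(s)$ sends $(a,b,c)$ to $(a,b+sa,c)$. Since $\binom{q-1}{j}=(-1)^{j}$ in $\Fp$, the invariance gives
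\[
\lambda(a^{i}b^{q-1}c^{k})=\sum_{j=0}^{q-1}(-1)^{j}s^{q-1-j}\,\lambda(a^{i+q-1-j}b^{j}c^{k})
\]
for all $i$ and $k$. Comparing the powers of $s$, we see that $\lambda$ vanishes on $a^{i}b^{j}c^{k}$ if $j<q-1$. The left multiplication by $v(s)$ sends $(a,b,c)$ to $(a,b,c+sa)$ and gives the same conclusion if $k<q-1$. The right multiplication by $e(t)$ multiplies $a^{i}b^{q-1}c^{q-1}$ by $t^{i}$, so $\lambda$ vanishes on this monomial if $0<i<q$. Hence $\lambda$ is a non-zero multiple of the form of the statement.

Finally, $f\mapsto\int f(g^{-1})\,dg$ is left-invariant, since the integral is right-invariant. It takes the value $1$ on $(bc)^{q-1}$, because the inversion sends $(b,c)$ to $(-b,-c)$. So it is equal to the integral by Theorem \ref{thm:LS}. The last equality of the statement holds because $q>1$.
\end{proof}

\section{The invariants of words}\label{sec:inv}

In this section, we attach an element of $\Fp$ to each word, and we establish the three properties of this assignment on which the paper relies: invariance, nilpotence and multiplicativity. \textbf{The prime power $q$ and the integer $n\geq1$ are fixed in all of Section \ref{sec:inv}.}

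\subsection{Definition and invariance}

\begin{notation}
Let $g_{1},\ldots,g_{n}\in G_{q}(\OO_{q}^{\otimes n})$ be the generic points of the $n$ tensor factors, with coordinates $a_{i}$, $b_{i}$ and $c_{i}$. For $w\in F_{n}$, we denote by $w(\mathbf{g})$ its image under the morphism $x_{i}\mapsto g_{i}$. The $n$-th tensor power of the form of Proposition \ref{prop:haar} is denoted by $\int(-)\,d\mathbf{g}$. It may be computed one variable at a time, in any order.
\end{notation}

\begin{defn}\label{def:nu}
For $w\in F_{n}$, we set
\[
\nu_{n,q}(w)=\int\big(w(\mathbf{g})_{11}\big)^{q-1}\,d\mathbf{g}\ \in\Fp.
\]
\end{defn}

The integrand is a matrix coefficient of the Steinberg module of $G_{q}$, that is the $(q-1)$-th symmetric power of the standard module. This explains its choice, although no representation theory is needed below.

\begin{prop}\label{prop:invariance}
For all $w\in F_{n}$ and $\alpha\in\Aut(F_{n})$, we have $\nu_{n,q}(\alpha(w))=\nu_{n,q}(w)$. If $w$ belongs to a proper free factor of $F_{n}$, then $\nu_{n,q}(w)=0$.
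\end{prop}

\begin{proof}
It suffices to check the first statement on the generators of $\Aut(F_{n})$. It is clear for the permutations. For the two other generators, $\alpha(w)(\mathbf{g})$ is obtained from $w(\mathbf{g})$ by replacing $g_{1}$ with $g_{1}^{-1}$ or with $g_{1}g_{2}$. We integrate first with respect to $g_{1}$, with parameters in the algebra $\OO_{q}^{\otimes(n-1)}$ of the other variables, and we apply Proposition \ref{prop:haar}.

For the second statement, we may thus assume that $w$ is a word in $x_{1},\ldots,x_{n-1}$. The integrand does not depend on $g_{n}$, and so the integral is a multiple of $\int1\,dg_{n}=0$.
\end{proof}

In particular, for $n\geq2$, the function $\nu_{n,q}$ vanishes on all primitive elements of $F_{n}$.

\subsection{Nilpotence and multiplicativity}

\begin{prop}\label{prop:nilpotent}
The group $P_{n,q}$ generated by $g_{1},\ldots,g_{n}$ is a finite $p$-group of class at most $3n(q-1)$, in which $g_{i}^{pq}=1$ for all $i$. The function $\nu_{n,q}$ factors through $P_{n,q}$, and hence through $N_{n,c}$ for all $c\geq3n(q-1)$.
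\end{prop}

\begin{proof}
Let $\mathfrak{m}$ be the ideal of $\OO_{q}^{\otimes n}$ generated by the $3n$ elements $a_{i}-1$, $b_{i}$ and $c_{i}$. Their $q$-th powers vanish, so $\mathfrak{m}^{3n(q-1)+1}=0$. The sets $K_{k}=1+M_{2}(\mathfrak{m}^{k})$ for $k\geq1$ are thus groups of matrices, whose orders are powers of $p$. They satisfy $[K_{k},K_{1}]\subseteq K_{k+1}$, and $K_{3n(q-1)+1}$ is trivial. The $g_{i}$ belong to $K_{1}$, which gives the first assertion.

The entries of $g_{i}-1$ lie in the ideal $(a_{i}-1,b_{i},c_{i})$, whose power of exponent $3q-2$ is zero. As $pq\geq3q$, we obtain $g_{i}^{pq}=1+(g_{i}-1)^{pq}=1$. Finally, $\nu_{n,q}(w)$ only depends on $w(\mathbf{g})\in P_{n,q}$ by definition.
\end{proof}

\begin{prop}\label{prop:product}
Let $0<k<n$, let $w$ be a word in $x_{1},\ldots,x_{k}$ and $w'$ be a word in $x_{k+1},\ldots,x_{n}$. Viewing them as elements of $F_{k}$ and $F_{n-k}$, we have
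\[
\nu_{n,q}(ww')=\nu_{k,q}(w)\,\nu_{n-k,q}(w').
\]
\end{prop}

\begin{proof}
Let $h=w(\mathbf{g})$ and $h'=w'(\mathbf{g})$. These matrices depend on disjoint sets of variables, and $(hh')_{11}=h_{11}h'_{11}+h_{12}h'_{21}$. Hence $\nu_{n,q}(ww')=\sum_{j=0}^{q-1}\binom{q-1}{j}I_{j}I'_{j}$, where
\[
I_{j}=\int h_{11}^{q-1-j}h_{12}^{j}\,dg_{1}\cdots dg_{k}
\quad\textrm{and}\quad
I'_{j}=\int(h'_{11})^{q-1-j}(h'_{21})^{j}\,dg_{k+1}\cdots dg_{n}.
\]
We conjugate each of $g_{1},\ldots,g_{k}$ by $e(t)$, over the algebra $\Fp[t]/(t^{q}-1)$. This preserves the integral by Proposition \ref{prop:haar}, fixes $h_{11}$ and multiplies $h_{12}$ by $t^{2}$. Therefore $I_{j}=t^{2j}I_{j}$. Since $q$ is odd, we deduce that $I_{j}=0$ for $0<j<q$. The remaining term $I_{0}I'_{0}$ is the required product.
\end{proof}

\section{Examples}\label{sec:ex}

By Proposition \ref{prop:product}, the invariant of a word $x_{1}^{m_{1}}\cdots x_{n}^{m_{n}}$ is determined by the case of rank one. We compute the latter in this section.

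\subsection{Powers of a generator}

We define polynomials $U_{m}\in\Fp[T]$ by $U_{0}=0$, $U_{1}=1$ and $U_{m+1}=TU_{m}-U_{m-1}$. For $m\geq1$, an induction shows that $U_{m}$ is monic of degree $m-1$ and that
\begin{equation}
U_{m}(2)=m,\qquad(\zeta-\zeta^{-1})\,U_{m}(\zeta+\zeta^{-1})=\zeta^{m}-\zeta^{-m}.\label{eq:cheb}
\end{equation}

\begin{lem}\label{lem:coefficient}
For $m\geq1$, the element $\nu_{1,q}(x_{1}^{m})$ is the coefficient of $S^{q-1}$ in the polynomial $U_{m}(2+S)^{q-1}$.
\end{lem}

\begin{proof}
Let $g$ be the generic point of $G_{q}$ and
\[
\sigma=\mathrm{tr}(g)-2=a^{-1}\big((a-1)^{2}+bc\big).
\]
We have $\sigma^{q}=0$. For $0\leq j<q$, the coefficient of $(bc)^{q-1}$ in $\sigma^{j}$ is zero unless $j=q-1$, in which case it is $a^{1-q}=a$. Hence, for $0\leq i<q$ and all $j\geq0$,
\begin{equation}
\int a^{i}\sigma^{j}\,dg=\begin{cases}1&\textrm{if }i=j=q-1,\\0&\textrm{otherwise.}\end{cases}\label{eq:trace}
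\end{equation}
The Cayley--Hamilton theorem gives $g^{m}=U_{m}(2+\sigma)\,g-U_{m-1}(2+\sigma)$. Therefore
\[
\big((g^{m})_{11}\big)^{q-1}=\big(U_{m}(2+\sigma)\,a-U_{m-1}(2+\sigma)\big)^{q-1}.
\]
We expand the right-hand side as a polynomial of degree $q-1$ in $a$, whose coefficients are polynomials in $\sigma$. The coefficient of $a^{q-1}$ is $U_{m}(2+\sigma)^{q-1}$, and we conclude by (\ref{eq:trace}).
\end{proof}

\begin{example}\label{ex:small}
Since $U_{1}=1$ and $U_{2}=T$, we have $\nu_{1,q}(x_{1})=0$ and $\nu_{1,q}(x_{1}^{2})=1$ for all $q$.

For $q=3$, we have $U_{5}=T^{4}-3T^{2}+1=T^{4}+1$. Thus $U_{5}(2+S)\equiv2+2S$ modulo $S^{3}$, and the coefficient of $S^{2}$ in its square is $4=1$. Hence $\nu_{1,3}(x_{1}^{5})=1$.
\end{example}

\begin{prop}\label{prop:powers}
Let $m$ be an integer such that $|m|\geq2$ and $q\equiv\pm1$ modulo $2m$. Then $\nu_{1,q}(x_{1}^{m})=1$.
\end{prop}

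\begin{proof}
By Proposition \ref{prop:invariance}, we may assume that $m\geq2$. The prime $p$ does not divide $2m$, so an algebraic closure of $\Fp$ contains $2m$ distinct solutions of $\zeta^{2m}=1$. By (\ref{eq:cheb}), those different from $\pm1$ provide $m-1$ distinct roots $\theta=\zeta+\zeta^{-1}$ of $U_{m}$. These are thus all its roots, they are simple, and none of them is $2$. Since $\zeta^{q}=\zeta^{\pm1}$, they satisfy $\theta^{q}=\theta$. As $U_{m}$ is not constant, its inverse has the partial fraction decomposition
\[
\frac{1}{U_{m}(2+S)}=\sum_{\theta}\frac{1}{U'_{m}(\theta)\,(2-\theta+S)}.
\]
We expand it as a power series in $S$. Since $q$ is odd, the coefficient of $S^{q-1}$ is
\[
\sum_{\theta}\frac{1}{U'_{m}(\theta)\,(2-\theta)^{q}}
=\sum_{\theta}\frac{1}{U'_{m}(\theta)\,(2-\theta)}
=\frac{1}{U_{m}(2)}=\frac{1}{m}.
\]
Moreover, $U_{m}(2+S)^{q}\equiv m$ modulo $S^{q}$, and so $U_{m}(2+S)^{q-1}\equiv m/U_{m}(2+S)$ modulo $S^{q}$. The result follows from Lemma \ref{lem:coefficient}.
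\end{proof}

\subsection{Products of powers}

\begin{cor}\label{cor:powers}
Let $m_{1},\ldots,m_{n}$ be integers which are not divisible by $p$ and satisfy $|m_{i}|\geq2$. Then $F_{n}$ has a quotient which is a finite $p$-group, and in which the image of $x_{1}^{m_{1}}\cdots x_{n}^{m_{n}}$ is not the image of any element of a proper free factor of $F_{n}$.
\end{cor}

\begin{proof}
We choose a power $q>1$ of $p$ such that $q\equiv1$ modulo $2m_{1}\cdots m_{n}$. Propositions \ref{prop:product} and \ref{prop:powers} give $\nu_{n,q}(x_{1}^{m_{1}}\cdots x_{n}^{m_{n}})=1$. By Propositions \ref{prop:invariance} and \ref{prop:nilpotent}, the group $P_{n,q}$ has the required property.
\end{proof}

\section{The primitivity lifting problem}\label{sec:lift}

We now return to the free nilpotent groups. We show that the lifting fails in large class, and then that it holds in small class. \textbf{In the rest of the paper, we assume that $n\geq2$.}

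\subsection{Obstructions in large class}

\begin{thm}\label{thm:main}
Let $c\geq6n$. The image of $w=x_{1}^{5}x_{2}^{2}\cdots x_{n}^{2}$ in $N_{n,c}$ is primitive, and it is not the image of any element of a proper free factor of $F_{n}$. In particular, it does not lift.
\end{thm}

\begin{proof}
The exponent sums $5$ and $2$ are coprime, so $w$ is primitive in $N_{n,c}$. By Proposition \ref{prop:product} and Example \ref{ex:small}, we have $\nu_{n,3}(w)=1$. By Proposition \ref{prop:nilpotent}, the function $\nu_{n,3}$ is constant on the coset $w\gamma_{c+1}$. By Proposition \ref{prop:invariance}, this coset meets no proper free factor.
\end{proof}

The other prime powers provide many more examples.

\begin{cor}
Let $w=x_{1}^{m_{1}}\cdots x_{n}^{m_{n}}$, where all the $m_{i}$ are non-zero. The image of $w$ in $N_{n,c}$ lifts for all $c$ if and only if $w$ is primitive in $F_{n}$.
\end{cor}

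\begin{proof}
If some $m_{i}$ is $\pm1$, then $w$ is primitive. Otherwise, we apply Corollary \ref{cor:powers} with an odd prime which divides none of the $m_{i}$. The resulting $p$-group is a quotient of some $N_{n,c}$, in which the image of $w$ therefore does not lift.
\end{proof}

\begin{cor}
Let $\Pi$ be the set of odd primes $p$ such that $3n(p-1)\leq c$. The group $\Aut(F_{n})$ has at least $2^{|\Pi|}$ orbits on the set of primitive elements of $N_{n,c}$.
\end{cor}

\begin{proof}
Let $M=\prod_{p\in\Pi}p^{2}$ and $\Sigma\subseteq\Pi$. We choose an integer $m$ which is congruent modulo $p^{2}$ to $2$ if $p\in\Sigma$, and to $1$ if $p\in\Pi\setminus\Sigma$. Then $m$ and $m+M$ are coprime, so $w_{\Sigma}=x_{1}^{m+M}x_{2}^{m}\cdots x_{n}^{m}$ is primitive in $N_{n,c}$. By Proposition \ref{prop:nilpotent}, its image in $P_{n,p}$ is $g_{1}^{2}\cdots g_{n}^{2}$ if $p\in\Sigma$, and $g_{1}\cdots g_{n}$ if $p\in\Pi\setminus\Sigma$. Hence $\nu_{n,p}(w_{\Sigma})$ is $1$ in the first case and $0$ in the second one. The functions $\nu_{n,p}$ for $p\in\Pi$ are defined on $N_{n,c}$ and are $\Aut(F_{n})$-invariant. So the elements $w_{\Sigma}$ lie in distinct orbits.
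\end{proof}

\subsection{Lifting in small class}

For $m\geq2$, we denote by $E_{m}$ the subgroup of $L_{m}$ consisting of the elements $\tau_{m-1}(\alpha)(X_{1})$ for $\alpha\in\mathcal{A}_{m-1}$. A \textit{Lie monomial} is an iterated bracket of the $X_{i}$.

\begin{lem}\label{lem:E}
If $2\leq m\leq2n-2$, then $E_{m}=L_{m}$.
\end{lem}

\begin{proof}
For indices $i$, $j$ and $k$ such that $j\neq k$, the assignment $x_{k}\mapsto x_{k}[x_{i},x_{j}]$ defines an element of $\mathcal{A}_{1}$; when $i=k$, it conjugates $x_{k}$ by $x_{j}$. The associated derivation $D_{k;i,j}$ sends $X_{k}$ to $[X_{i},X_{j}]$ and the other generators to $0$. Taking $k=1$, we see that $E_{2}=L_{2}$. If $k\neq1$, then $D_{k;i,j}(X_{1})=0$, and evaluating (\ref{eq:johnson}) on $X_{1}$ gives
\begin{equation}
D_{k;i,j}(E_{m})\subseteq E_{m+1}\quad\textrm{for all }m\geq2.\label{eq:stable}
\end{equation}
We now prove that a Lie monomial $\ell$ of degree $m\geq3$ belongs to $E_{m}$ in each of the following cases.
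\begin{itemize}
\item \textit{Some $X_{k}$ with $k\neq1$ occurs exactly once in $\ell$.} By the Jacobi identity, $\ell$ is an integral combination of left-normed brackets $[X_{k},X_{j_{1}},\ldots,X_{j_{m-1}}]$ where all the $j_{r}$ differ from $k$. Such a bracket is the image of $[X_{k},X_{j_{2}},\ldots,X_{j_{m-1}}]$ under $D_{k;k,j_{1}}$. It thus belongs to $E_{m}$ by (\ref{eq:stable}) and an induction on $m$.
\item \textit{Some $X_{k}$ with $k\neq1$ does not occur in $\ell$.} We replace one innermost bracket $[X_{i},X_{j}]$ of $\ell$ with $X_{k}$. The resulting monomial $\ell'$ belongs to $E_{m-1}$ by the previous case, or because $E_{2}=L_{2}$. We have $\ell=D_{k;i,j}(\ell')$ and we apply (\ref{eq:stable}).
\item \textit{The generator $X_{1}$ does not occur in $\ell$.} Then $\ell$ is the class of a word $y\in\gamma_{m}$ in $x_{2},\ldots,x_{n}$, and we use the automorphism $x_{1}\mapsto x_{1}y$.
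\end{itemize}
Any other monomial contains $X_{1}$ at least once and each other generator at least twice. Its degree is then at least $2n-1$.
\end{proof}

\begin{thm}\label{thm:small}
If $c\leq2n-2$, then all primitive elements of $N_{n,c}$ lift.
\end{thm}

\begin{proof}
Let $w\in F_{n}$ be primitive in $N_{n,c}$. It is enough to find an element of the $\Aut(F_{n})$-orbit of $w$ in $x_{1}\gamma_{c+1}$. Since $\Aut(F_{n})$ surjects onto $GL_{n}(\mathbb{Z})$, this orbit meets $x_{1}\gamma_{2}$. Assume that it contains $x_{1}y$, where $y\in\gamma_{m}$ and $2\leq m\leq c$. By Lemma \ref{lem:E}, there exists $\alpha\in\mathcal{A}_{m-1}$ such that $\alpha(x_{1})\equiv x_{1}y^{-1}$ modulo $\gamma_{m+1}$. As $\alpha$ acts trivially on $L_{m}$, we have $\alpha(x_{1}y)\in x_{1}\gamma_{m+1}$. We conclude by induction on $m$.
\end{proof}

\section{Applications to finite $p$-groups}\label{sec:app}

In this last section, we measure how many elements of a large $p$-quotient of $F_{n}$ come from primitive elements. The lower $p$-central series is defined by $\Phi_{1}=F_{n}$ and $\Phi_{k+1}=[\Phi_{k},F_{n}]\Phi_{k}^{p}$. Its terms are fully invariant and satisfy $[\Phi_{k},\Phi_{l}]\subseteq\Phi_{k+l}$. The quotients $Q_{k}=F_{n}/\Phi_{k}$ are finite $p$-groups, and any morphism from $F_{n}$ to a finite $p$-group factors through one of them.

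\subsection{Density of the primitive elements}

Let $\Gamma$ be the kernel of $\Aut(F_{n})\to\Aut(Q_{2})=GL_{n}(\Fp)$. The following fact is classical.

\begin{lem}\label{lem:layers}
The group $\Gamma$ acts trivially on $\Phi_{k}/\Phi_{k+1}$ for all $k\geq1$.
\end{lem}

\begin{proof}
We argue by induction, the case $k=1$ being the definition. Let $\alpha\in\Gamma$, $x\in F_{n}$ and $y\in\Phi_{k}$. We have $\alpha(x)\in x\Phi_{2}$ and $\alpha(y)\in y\Phi_{k+1}$. Modulo $\Phi_{k+2}$, the subgroup $\Phi_{k+1}$ is central of exponent $p$, and $\Phi_{k}$ commutes with $\Phi_{2}$. Hence $\alpha$ fixes $[y,x]$ and $y^{p}$ modulo $\Phi_{k+2}$, and these elements generate $\Phi_{k+1}$.
\end{proof}

\begin{thm}\label{thm:density}
Let $\mathcal{P}_{k}\subseteq Q_{k}$ be the image of the set of primitive elements of $F_{n}$. Then $|\mathcal{P}_{k}|/|Q_{k}|$ tends to $0$ as $k$ tends to infinity. Equivalently, the closure of the set of primitive elements has Haar measure zero in the pro-$p$ completion of $F_{n}$.
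\end{thm}

\begin{proof}
We consider the primitive element $z=x_{1}\cdots x_{n}$. Let $O_{k}$ be the $\Gamma$-orbit of its image in $Q_{k}$, and $d_{k}=|O_{k}|/|Q_{k}|$. The set $\mathcal{P}_{k}$ is a union of at most $|GL_{n}(\Fp)|$ images of $O_{k}$ under automorphisms. So it suffices to prove that $d_{k}$ tends to $0$.

Let $\Gamma_{k}$ be the stabilizer of $z\Phi_{k}$ in $\Gamma$. We have $z^{-1}\alpha\beta(z)=z^{-1}\alpha(z)\cdot\alpha(z^{-1}\beta(z))$. Hence, by Lemma \ref{lem:layers}, the assignment $\alpha\mapsto z^{-1}\alpha(z)$ defines a group morphism $\Gamma_{k}\to\Phi_{k}/\Phi_{k+1}$. Let $H_{k}$ be its image. The fibre of the surjection $O_{k+1}\to O_{k}$ over $z\Phi_{k}$ is $zH_{k}$, and $\Gamma$ permutes the fibres transitively. Therefore
\[
d_{k+1}=\frac{d_{k}}{[\Phi_{k}/\Phi_{k+1}:H_{k}]}.
\]
Suppose that $d_{k}$ does not tend to $0$. Then there is $l\geq1$ such that $H_{k}=\Phi_{k}/\Phi_{k+1}$ for all $k\geq l$. For these $k$, the set $O_{k+1}$ is the full preimage of $O_{k}$. It follows that each element of $z\Phi_{l}$ has its image in $O_{k}\subseteq\mathcal{P}_{k}$ for all $k$.

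Now, let $m=1+p^{l}$ and $w=x_{1}^{m}\cdots x_{n}^{m}$. We have $w\in z\Phi_{l}$, because $x_{i}^{p^{l}}\in\Phi_{l}$. However, by Corollary \ref{cor:powers}, the image of $w$ does not belong to $\mathcal{P}_{k}$ for $k$ large enough. This contradiction proves the first statement. The second one follows, since the measure of the closure is the limit of $|\mathcal{P}_{k}|/|Q_{k}|$.
\end{proof}

\subsection{Nielsen equivalence}

A generating $n$-tuple of a group $Q$ is the same as an epimorphism $F_{n}\to Q$. Two such tuples are \textit{Nielsen equivalent} if the epimorphisms differ by an automorphism of $F_{n}$.

\begin{cor}\label{cor:nielsen}
For each $\varepsilon>0$, there is an $n$-generated finite $p$-group $Q$ with the following property. For every Nielsen class of generating $n$-tuples, fewer than $\varepsilon|Q|$ elements of $Q$ occur as an entry of a tuple of this class.
\end{cor}

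\begin{proof}
We take $Q=Q_{k}$, where $|\mathcal{P}_{k}|<\varepsilon|Q_{k}|$. The entries of the tuples in the class of $(x_{1},\ldots,x_{n})$ form the set $\mathcal{P}_{k}$. Since $\Phi_{k}$ is fully invariant, any generating $n$-tuple is the image of this one under a surjective endomorphism of $Q_{k}$. This is an automorphism because $Q_{k}$ is finite. Hence the set of entries has cardinality $|\mathcal{P}_{k}|$ for every class.
\end{proof}

In particular, the product replacement algorithm on this group with $n$ registers can only output a proportion less than $\varepsilon$ of the elements, whatever the initial generating tuple and the running time.

\begin{rem}
The exact value of the least class in which the lifting fails is not determined here: we only locate it between $2n-1$ and $6n$. Also, Sections \ref{sec:prelim} to \ref{sec:ex} use that $p$ is odd, and we make no claim about Theorem \ref{thm:density} for $p=2$.
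\end{rem}

\end{document}
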